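\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\FF}[1]{\mathbb{F}_{#1}}
\newcommand{\ZZ}[1]{\mathbb{Z}_{#1}}
\newcommand{\cyc}[1]{\langle #1\rangle}

\begin{document}

\title[Large sets of resolvable oriented triple systems]
{The asymptotic existence of large sets of resolvable Mendelsohn and directed triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that large sets of resolvable Mendelsohn triple systems, and large
sets of resolvable directed triple systems, exist for every sufficiently large
order divisible by $3$. One ingredient is an explicit construction of such a
large set of order $4u+2$ from one of order $u+2$, where $u=4^nh>1$ and
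$h\equiv1\pmod6$. Together with the recently announced existence theorem for
large sets of Kirkman triple systems, it also gives every order
$v\equiv6\pmod{24}$ with $v\geq30$.
\end{abstract}

\maketitle

\section{Introduction}
An \emph{arc} is an ordered pair of distinct points. For distinct points
$a,b,c$, the \emph{cyclic triple} $\cyc{a,b,c}$ consists of the arcs
$(a,b),(b,c),(c,a)$, and the \emph{transitive triple} $(a,b,c)$ consists of the
arcs $(a,b),(b,c),(a,c)$. A partition of the arcs on a $v$-set into cyclic
triples is a \emph{Mendelsohn triple system}, or MTS$(v)$. A partition into
transitive triples is a \emph{directed triple system}, or DTS$(v)$. In both
cases the triples are called \emph{blocks}. The system is \emph{resolvable} if
its blocks can be divided into $v-1$ \emph{parallel classes}, each of which
covers every point once. Bermond, Germa and Sotteau~\cite{BGS} showed that
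resolvable systems of either kind exist exactly when $3\mid v$ and $v\neq6$.

A \emph{large set of resolvable Mendelsohn triple systems}, or LRMTS$(v)$, is a
partition of all cyclic triples on a $v$-set into $v-2$ resolvable MTS$(v)$s.
Likewise, an LRDTS$(v)$ is a partition of all transitive triples into $3(v-2)$
resolvable DTS$(v)$s. The undirected counterpart is a large set of Kirkman
triple systems, or LKTS$(v)$, which partitions the $3$-subsets into resolvable
Steiner triple systems. An LKTS$(v)$ gives both an LRMTS$(v)$ and an
LRDTS$(v)$, but it can exist only for $v\equiv3\pmod6$.

Without resolvability, the existence of large sets was settled by Kang and
Lei~\cite{KL93} for MTSs and by Kang and Chang~\cite{KC} for DTSs. The
existence problem for LRMTSs and LRDTSs has been studied since the
1990s~\cite{Kang,KL96}. Table~\ref{tab:known} lists the results closest to
ours. The last two rows come from LKTSs, the final one being announced
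in~\cite{WZC} as the combined outcome of that paper and a companion paper.

\begin{table}[ht]
\centering
\caption{Some known orders of LRMTSs and LRDTSs.}
\label{tab:known}
\begin{tabular}{p{5.6cm}rc}
\hline
Order & Reference & Year \\
\hline
$p^n+2$, for certain prime powers $p^n$ & Kang~\cite{Kang} & 1996 \\
$12,24,36$ and finitely many other multiples of $12$ & Kang and Zhao~\cite{KZ} & 2008 \\
all large $v\equiv3\pmod6$ & Keevash~\cite{K2} & 2018 \\
all $v\equiv3\pmod6$ & Wang, Zhou and Chang~\cite{WZC} & 2026 \\
\hline
\end{tabular}
\end{table}

Thus the open part of the problem is $v\equiv0\pmod6$. Tripling and product
constructions, such as those of Chang~\cite{Chang} and of Zhou and
Chang~\cite{ZC}, turn the known even orders into infinite families. As far as
we know, however, existence has not been established throughout any residue
class of even orders, even asymptotically.

In this paper we solve the existence problem for all but finitely many orders.
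Theorem~\ref{thm:main} says that an LRMTS$(v)$ and an LRDTS$(v)$ exist for every
sufficiently large multiple $v$ of $3$. On the way we give an explicit
construction, Theorem~\ref{thm:quad}, which passes from order $u+2$ to order
$4u+2$. Applied to the LKTSs of~\cite{WZC}, it yields every order $4^nh+2$ with
$h\equiv1\pmod6$ and $h\geq7$. These include $30,54,78,102,114$ and $126$.

The explicit construction has the same layout as C.~Wang's construction of an
LKTS$(7q+2)$ from an LKTS$(q+2)$~\cite{Wang}: the points lie in layers, each
layer together with two common points carries a smaller large set, and parallel
classes are developed by shifting different layers by different amounts. That
construction uses an orthomorphism of order $3$. We use quadratic polynomials
and an edge-colouring instead, so no condition is imposed on the individual
prime factors of $h$. To reach all large orders, we adapt the use of $3$-wise
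balanced designs from the theory of LKTSs (see Lei~\cite{Lei} and Chang and
Zhou~\cite{CZ}). The balanced designs that we need come from the decomposition
theorem of Keevash~\cite{K1}.

Section~2 prepares the auxiliary structures. Section~3 contains the explicit
construction, and Section~4 proves the main theorem.

\section{Auxiliary structures}
The following notion allows us to treat the two kinds of triples together.
Obtaining directed systems by rotating the blocks of Mendelsohn systems is a
standard device; compare~\cite{Kang}.

\begin{defn}\label{def:tri}
Let $\mathcal B$ be a set of arc-disjoint cyclic triples which covers the
reverse of every arc that it covers. We call $\mathcal B$ \emph{tricolourable}
if the unordered pairs of points can be given three colours so that the three
pairs of every triple of $\mathcal B$ have different colours.
\end{defn}

Fix such a colouring. For a colour $\gamma$, let $\mathcal B^\gamma$ be the set
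of transitive triples obtained by reversing, in each triple of $\mathcal B$,
the arc of colour $\gamma$.

\begin{lemma}\label{lem:tri}
The set $\mathcal B^\gamma$ covers the same arcs as $\mathcal B$, each once, and
its blocks have the same underlying $3$-sets. If some tricolourable sets
$\mathcal B$ partition a family $\mathcal F$ of cyclic triples, then the sets
$\mathcal B^\gamma$ partition $\{(a,b,c):\cyc{a,b,c}\in\mathcal F\}$.
\end{lemma}
\begin{proof}
The two arcs on a pair of colour $\gamma$ are both reversed, so they merely
exchange blocks. As $\gamma$ varies, the triple $\cyc{a,b,c}$ becomes each of
$(a,b,c)$, $(b,c,a)$ and $(c,a,b)$ once.
\end{proof}

The \emph{double} of a Steiner triple system is obtained by replacing every
block by the two cyclic triples on it. It is a tricolourable MTS, and every
parallel class of the original system gives two parallel classes of the double.
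This is how an LKTS yields an LRMTS and an LRDTS.

The next structure will determine our parallel classes. The \emph{difference}
of an arc $(x,y)$ in an abelian group is $y-x$. A \emph{matching} is a set of
arcs no two of which have a point in common.

\begin{defn}\label{def:starter}
Let $G$ be an abelian group of order $3q+1$, and let $S$ be a $3$-subset of
$G$. An \emph{$S$-starter} consists of an element $t_*\in G\setminus S$ and
three matchings $M_0,M_1,M_2$ on $G'=G\setminus(S\cup\{t_*\})$, each with $q-1$
arcs, such that:
\begin{enumerate}
\item The three arcs $(t,t_*)$, $t\in S$, and the arcs of $M_0,M_1,M_2$
together have every nonzero difference exactly once.
\item Every element of $G'$ is covered by at least one of the matchings.
\end{enumerate}
\end{defn}

\begin{defn}\label{def:scheme}
A \emph{quadrupling scheme} of order $u=3q+1$ consists of a commutative unital
ring $R$ of order $u$ and, for each $l\in\ZZ4$, an element $w_l\in R$ and a
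polynomial $\psi_l\in R[z]$ of degree at most $1$, such that:
\begin{enumerate}
\item The element $w_j-w_k$ is a unit whenever $j\neq k$.
\item We have $\psi_l(w_l)=\psi_{l+1}(w_l)$ for every $l$.
\item For every $l$, the set $S_l=\{\psi_i(w_l):i\neq l\}$ has three elements,
and the additive group of $R$ has an $S_l$-starter.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:scheme}
Let $u=4^nh>1$, where $n\geq0$ and $h\equiv1\pmod6$. Then there is a
quadrupling scheme of order $u$.
\end{lemma}
\begin{proof}
In constructing a starter we may ignore the sizes of the three matchings.
Indeed, if two of them differ in size by at least $2$, then their union has a
path component with more arcs from the larger one. Exchanging the two matchings
along this path brings their sizes closer and preserves conditions~(1) and~(2)
of Definition~\ref{def:starter}. There are $3(q-1)$ arcs in all, so repeated
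exchanges make the three sizes equal.

Suppose first that $n\geq1$. Let $R=\FF4^{\,n}\times\ZZ h$, write
$\FF4=\{\theta_0,\theta_1,\theta_2,\theta_3\}$, and put
\[
w_l=(\theta_l,\ldots,\theta_l,l)\quad(0\leq l\leq3),
\qquad \varepsilon=(1,0,\ldots,0),\qquad J=\varepsilon R.
\]
Thus $J$ is an ideal of order $4$. Define
\[
\psi_0=0,\qquad \psi_{l+1}=\psi_l+\varepsilon(z-w_l).
\]
This is consistent with reading $l$ modulo $4$, because
$\sum_l\varepsilon(z-w_l)=0$. Conditions~(1) and~(2) of
Definition~\ref{def:scheme} are clear. For $i\neq l$ we have
$\psi_{i+1}(w_l)-\psi_i(w_l)=\varepsilon(w_l-w_i)\neq0$. Together with~(2),
this shows that $S_l$ consists of three elements of $J$. Let $t_*$ be the
fourth. The arcs $(t,t_*)$ then have the three nonzero differences in $J$.

Let $\lambda=(\omega,\ldots,\omega,2)$, where $\omega\in\FF4\setminus\{0,1\}$.
Both $\lambda$ and $\lambda-1$ are units. Hence the arcs $(x,\lambda x)$ with
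$x\in R\setminus J$ form disjoint cycles covering $R\setminus J$, and they have
every difference in $R\setminus J$ once. Disjoint cycles can be split into
three matchings, so we have an $S_l$-starter.

Suppose now that $n=0$. Let $R=\ZZ u$, let $w_l=l$ for $0\leq l\leq3$, and put
\[
\psi_0=0,\qquad\psi_1=-z,\qquad\psi_2=2z-3,\qquad\psi_3=3-z.
\]
Conditions~(1) and~(2) hold, and
\[
S_0=S_3=\{-3,0,3\},\qquad S_1=\{-1,0,2\},\qquad S_2=\{-2,0,1\}.
\]
Affine bijections of $\ZZ u$ carry starters to starters. It is therefore enough
to treat $S=\{0,1,2\}$ and $S=\{0,1,3\}$. For $u=7$ we use
\[
\begin{array}{c|c|ccc}
S & t_* & M_0 & M_1 & M_2\\ \hline
\{0,1,2\} & 4 & \{(5,6)\} & \{(6,5)\} & \{(5,3)\}\\
\{0,1,3\} & 6 & \{(4,5)\} & \{(2,4)\} & \{(5,2)\}
\end{array}
\]
For $u\geq13$, consider the path
\[
4,\ u-1,\ 5,\ u-2,\ \ldots,\ m,\qquad m=(u+3)/2,
\]
which visits all of $\{4,\ldots,u-1\}$. Direct each edge from its larger end to
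its smaller end. The resulting arcs form two matchings, and their differences,
in order, are $5,6,\ldots,u-1$.

For $S=\{0,1,2\}$, take $t_*=3$, which supplies the differences $1,2,3$, and
take $\{(4,8)\}$ as the third matching. For $S=\{0,1,3\}$, take $t_*=2$, which
supplies $1,2,u-1$. In this case delete the last arc of the path, and take
$\{(4,7),(m,m+4)\}$ as the third matching. Since $8\leq m\leq u-5$, these two
arcs are disjoint and lie in $\{4,\ldots,u-1\}$. In both cases every point of
$\{4,\ldots,u-1\}$ is covered.
\end{proof}

Our last ingredient is the familiar family of Mendelsohn systems given by the
elements of order $3$ acting on a projective line. We include the proof.

\begin{lemma}\label{lem:circle}
Let $C$ be a set of $5$ or $8$ points. The cyclic triples on $C$ can be
partitioned into sets $P_{x,y}$, indexed by the arcs $(x,y)$ on $C$, such that:
\begin{enumerate}
\item Each $P_{x,y}$ is a partition of $C\setminus\{x,y\}$.
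\item For each $x$, the union $\bigcup_{y\neq x}P_{x,y}$ is a tricolourable MTS
on $C\setminus\{x\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $C$ with $\FF k\cup\{\infty\}$, where $k\in\{4,7\}$, and let
$\omega\in\FF k^*$ have order $3$. Let $g_{x,y}$ be the conjugate of
$z\mapsto\omega z$ by an element of $\mathrm{PGL}(2,k)$ taking $(\infty,0)$ to
$(x,y)$. The choice of this element does not matter, since the stabilizer of
$(\infty,0)$ is abelian. Let $P_{x,y}$ be the set of $3$-cycles of $g_{x,y}$.
Then~(1) holds.

The elements $g_{x,y}$ are distinct, because $g_{x,y}$ has fixed points $x,y$
and $g_{y,x}=g_{x,y}^{-1}$. The group is sharply $3$-transitive, so no cyclic
triple belongs to two of the sets $P_{x,y}$. These sets contain
$(k+1)k(k-1)/3$ triples, and hence all cyclic triples on $C$.

For~(2) we may assume that $x=\infty$, so that $g_{x,y}(z)=y+\omega(z-y)$.
Given distinct $a,b\in\FF k$, exactly one $y$ satisfies $g_{x,y}(a)=b$. Thus
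the union is an MTS. Multiplication by $\omega$ has orbits of length $3$ on
$\FF k^*/\{\pm1\}$, so there is a map $\chi:\FF k^*\to\ZZ3$ with
$\chi(-d)=\chi(d)$ and $\chi(\omega d)=\chi(d)+1$. Give the pair $\{a,b\}$ the
colour $\chi(b-a)$. The arcs of a block have differences
$d,\omega d,\omega^2d$, and so have different colours.
\end{proof}

\section{The construction}
Fix a quadrupling scheme of order $u=3q+1$. The point set is
\[
X=(R\times\ZZ4)\cup\{\infty_{1},\infty_{-1}\}.
\]
We call $R\times\{l\}$ the \emph{layer} $l$, and put
$H_l=(R\times\{l\})\cup\{\infty_1,\infty_{-1}\}$.

In this section every polynomial belongs to $R[z]$ and has degree at most $2$.
The \emph{level} of a polynomial $f$ is its coefficient of $z^2$, and $f_j$
denotes the point $(f(w_j),j)$. By Definition~\ref{def:scheme}(1), there is a
unique polynomial with prescribed values at three of the $w_j$. There is also a
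unique polynomial with prescribed level and prescribed values at two of them.

Consider the $3$-cycles
\[
\pi_0=(1\,2\,3),\qquad\pi_1=(0\,3\,2),\qquad
\pi_2=(0\,1\,3),\qquad\pi_3=(0\,2\,1).
\]
They orient the faces of a tetrahedron coherently: if $\{j,k,l,m\}=\ZZ4$ and
$s=\pm1$, then
\begin{equation}\label{eq:orient}
k=\pi_l^{s}(j)\quad\Longleftrightarrow\quad k=\pi_m^{-s}(j).
\end{equation}
A cyclic triple meeting the three layers other than $l$ has the form
\[
\Delta_l(f,s)=\cyc{f_j,\ f_{\pi_l^s(j)},\ f_{\pi_l^{2s}(j)}}\qquad(j\neq l)
\]
for a unique polynomial $f$ and a unique $s=\pm1$. Its \emph{signature} is the
pair $(t,s)$, where $t$ is the level of $f$. Put $s_i=(-1)^i$ for $i\in\ZZ4$.
The three signatures
\[
(\psi_i(w_l),s_i),\qquad i\neq l,
\]
are called \emph{reserved for $l$}. Their levels are the elements of $S_l$.

We make some further choices for each $l\in\ZZ4$, mostly suppressing $l$ from
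the notation. Let $\eta_l$ be the coefficient of $z$ in $\psi_l$, and put
\[
e_l=-\eta_l\prod_{j\neq l}(w_l-w_j),\qquad t_i=\psi_i(w_l)\quad(i\neq l).
\]
Take an $S_l$-starter $(t_*,M_0,M_1,M_2)$. For $j\neq l$ and $r\in\{0,1,2\}$,
let
\[
N_{j,r}=M_r\cup\{(t_{\pi_l^{-r}(j)},t_*)\},\qquad
D_{j,r}=\{(w_j-w_l)^2(t'-t):(t,t')\in N_{j,r}\}.
\]
For each $j$, Definition~\ref{def:starter}(1) shows that
$D_{j,0},D_{j,1},D_{j,2}$ partition $R\setminus\{0\}$ into sets of size $q$.
Take another partition of $R\setminus\{0\}$ into three sets $A_i$, $i\neq l$,
of size $q$. For each $j\neq l$, choose a permutation $\alpha_j$ of
$R\setminus\{0\}$ such that
\begin{equation}\label{eq:apex}
\alpha_j(D_{j,r})=A_{\pi_l^{-r}(j)}\qquad(r=0,1,2).
\end{equation}

Now let $c\in R$. We single out three points of $H_l$, namely
\[
p_{l+1}=(c+e_l,l),\qquad p_{l+2}=\infty_{s_{l+2}},\qquad
p_{l+3}=\infty_{s_{l+3}}.
\]
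Let $\mathcal E_{l,c}$ consist of the following blocks.
\begin{enumerate}
\item[Type I.] The blocks $\Delta_l(f,s)$ with $f(w_l)=c$ whose signature is
not reserved for $l$.
\item[Type II.] The blocks
\[
\cyc{p_i,\ f_j,\ f_{\pi_l^{s_i}(j)}},
\]
where $i,j\in\ZZ4\setminus\{l\}$, the polynomial $f$ has level $t_i$, and
$f(w_l)=c$.
\item[Type III.] The blocks
\[
\cyc{(x,j),\ (x+d,j),\ (c+e_l+\alpha_j(d),l)},
\]
where $j\neq l$, $x\in R$ and $d\in R\setminus\{0\}$.
\end{enumerate}

\begin{lemma}\label{lem:arcs}
The set $\mathcal E_{l,c}$ covers no arc inside $H_l$ and covers every other
arc on $X$ exactly once. Moreover, it is tricolourable.
\end{lemma}
\begin{proof}
No block has two points in $H_l$. An arc between two different layers other
than $l$ lies in a unique triple $\Delta_l(f,s)$ with $f(w_l)=c$. If the
signature of this triple is not reserved, the arc lies in one block of Type~I.
If the signature is $(t_i,s_i)$, it lies instead in one block of Type~II, whose
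third point is $p_i$.

Let $i,j\neq l$ and $x\in R$. There is a unique $f$ of level $t_i$ with
$f(w_l)=c$ and $f(w_j)=x$. Hence Type~II covers each of the two arcs between
$p_i$ and $(x,j)$ once. Type~III covers every arc inside the layer $j$ once.
Since $\alpha_j$ is a permutation, it also covers once every arc, in either
direction, between the layer $j$ and a point of the layer $l$ other than
$p_{l+1}$. This accounts for all arcs.

Use the elements of $\ZZ4\setminus\{l\}$ as colours. A pair between different
layers $j,k\neq l$ receives the colour other than $j$ and $k$, and a pair
$\{p_i,(x,j)\}$ receives the colour $j$. This deals with Types~I and~II.

For Type~III, fix $j\neq l$ and a set $\{d,-d\}$ with $d\neq0$. The graph on
$R$ with edges $\{x,x+d\}$ has maximum degree at most $2$, so it has a proper
vertex colouring with our three colours. Give the colour of $x$ to the pairs
joining $(x,j)$ to the points $(c+e_l+\alpha_j(\pm d),l)$. Give
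$\{(x,j),(x+d,j)\}$ the colour used by neither $x$ nor $x+d$. Different choices
of $j$ and $\{d,-d\}$ concern different pairs, so the colouring is well
defined.
\end{proof}

\begin{lemma}\label{lem:classes}
The set $\mathcal E_{l,c}$ can be divided into $3u$ partitions of $X$ and $u+1$
partitions of $X\setminus H_l$.
\end{lemma}
\begin{proof}
The polynomials with $f(w_l)=c$ are
\[
f^{t,b}=c+b(z-w_l)+t(z-w_l)^2,\qquad t,b\in R.
\]
Let $j\neq l$. If either of $t,b$ is fixed and the other varies, then
$f^{t,b}_j$ runs through the layer $j$ exactly once.

Put $R'=R\setminus(S_l\cup\{t_*\})$, and let $I_r$ be the set of the $q-1$
elements of $R'$ not covered by $M_r$. By Definition~\ref{def:starter}(2), no
element lies in all three sets $I_r$. We can therefore choose signs
$\sigma(t,r)=\pm1$, for $t\in I_r$, so that the $3(q-1)$ signatures
$(t,\sigma(t,r))$ are distinct. None of them is reserved for $l$.

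For $r\in\{0,1,2\}$ and $b\in R$, let $Q_{r,b}$ consist of:
\begin{enumerate}
\item[(a)] the Type~I block $\Delta_l(f^{t,b},\sigma(t,r))$, for each
$t\in I_r$;
\item[(b)] the Type~II block arising from $p_i$ and $f^{t_i,b}$ that avoids the
layer $\pi_l^r(i)$, for each $i\neq l$;
\item[(c)] the Type~III block containing the arc $(f^{t,b}_j,f^{t',b}_j)$, for
each $j\neq l$ and each $(t,t')\in N_{j,r}$.
\end{enumerate}

We claim that $Q_{r,b}$ partitions $X$. Fix $j\neq l$, and label the point
$f_j^{t,b}$ by $t$. The blocks in~(a) cover the labels in $I_r$. Those in~(b)
cover the two labels $t_i$ with $i\neq\pi_l^{-r}(j)$. Those in~(c) cover the
third element of $S_l$, the label $t_*$, and $R'\setminus I_r$. So every point
of the layer $j$ is covered once. The three points $p_i$ are covered by~(b).
The arcs used in~(c) in the layer $j$ have the differences in $D_{j,r}$. Hence,
by~\eqref{eq:apex}, the blocks in~(c) cover each point $(c+e_l+a,l)$ with
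$a\neq0$ once. This proves the claim.

As $r$ and $b$ vary, (b) gives every Type~II block once. As $b$ varies, an arc
in~(c) runs through all arcs of the same difference in its layer. Since the
sets $D_{j,r}$ partition $R\setminus\{0\}$ for each $j$, (c) gives every
Type~III block once. Finally, (a) gives once every Type~I block having one of
the $3(q-1)=u-4$ chosen signatures.

There remain $2u-3-(u-4)=u+1$ unreserved signatures $(t,s)$. For each of them,
the blocks $\Delta_l(f^{t,b},s)$, $b\in R$, partition $X\setminus H_l$.
\end{proof}

\begin{lemma}\label{lem:partition}
The $4u$ sets $\mathcal E_{l,c}$ partition the cyclic triples on $X$ that are
contained in none of $H_0,H_1,H_2,H_3$.
\end{lemma}
\begin{proof}
Every block meets at least two layers, so it is contained in no $H_l$.
Conversely, let $T$ be a cyclic triple meeting at least two layers. There are
three cases.

Suppose that $T=\cyc{(x,j),(x+d,j),(y,l)}$ with $l\neq j$. It can occur only as
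a Type~III block of some $\mathcal E_{l,c}$, and it does so precisely for
$c=y-e_l-\alpha_j(d)$.

Suppose that $T=\cyc{\infty_s,(x,j),(y,k)}$ with $j\neq k$. It can occur only
in Type~II. By~\eqref{eq:orient}, exactly one $l$ satisfies $k=\pi_l^s(j)$.
Exactly one $i\in\{l+2,l+3\}$ has $s_i=s$, and exactly one polynomial $f$ of
level $\psi_i(w_l)$ has $f(w_j)=x$ and $f(w_k)=y$. So $T$ occurs in
$\mathcal E_{l,f(w_l)}$ and nowhere else.

Suppose finally that $T$ meets three layers, and let $m$ be the fourth. Then
$T$ occurs exactly once as a Type~I block if its signature is not reserved for
$m$, and never otherwise. The only other blocks meeting these three layers are
Type~II blocks through the point $p_{l+1}$ in the sets $\mathcal E_{l,c}$ with
$l\neq m$. Fix such an $l$, and name the other two layers $j,k$ so that
$k=\pi_l^{s_{l+1}}(j)$. As $c$ varies, the blocks in question are
\[
B_f=\cyc{(f(w_l)+e_l,l),\ f_j,\ f_k},
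\]
where $f$ ranges over the $u^2$ polynomials of level
$\psi_{l+1}(w_l)=\psi_l(w_l)$. They are distinct, since $f_j$ and $f_k$
determine $f$. The polynomial through the three points of $B_f$ is
\[
f+e_l\,\frac{(z-w_j)(z-w_k)}{(w_l-w_j)(w_l-w_k)},
\]
and its level is
\[
\psi_l(w_l)-\eta_l(w_l-w_m)=\psi_l(w_m).
\]
Also $k=\pi_m^{s_l}(j)$ by~\eqref{eq:orient}, because $s_l=-s_{l+1}$. Hence
$B_f$ has signature $(\psi_l(w_m),s_l)$. There are exactly $u^2$ triples of
this signature on the three layers, so each is one of the $B_f$. As $l$ ranges
over $\ZZ4\setminus\{m\}$, we obtain exactly the three signatures reserved for
$m$. Thus $T$ occurs exactly once in this case too.
\end{proof}

\begin{theorem}\label{thm:quad}
Let $u=4^nh>1$, where $n\geq0$ and $h\equiv1\pmod6$. If there is an
LRMTS$(u+2)$, then there is an LRMTS$(4u+2)$. If there is an LRDTS$(u+2)$, then
there is an LRDTS$(4u+2)$.
\end{theorem}
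\begin{proof}
Take the scheme given by Lemma~\ref{lem:scheme}. On each $H_l$ place an LRMTS
$\{\mathcal D_{l,c}:c\in R\}$. By Lemma~\ref{lem:arcs},
$\mathcal D_{l,c}\cup\mathcal E_{l,c}$ is an MTS on $X$. Pair the $u+1$
parallel classes of $\mathcal D_{l,c}$ with the $u+1$ partitions of
$X\setminus H_l$ in Lemma~\ref{lem:classes}. Together with the $3u$ partitions
of $X$ in that lemma, this resolves the MTS. A cyclic triple lies in at most
one $H_l$, so Lemma~\ref{lem:partition} shows that the $4u$ systems form a
large set.

In the directed case, index the $3u$ systems of an LRDTS on $H_l$ as
$\mathcal D_{l,c,\gamma}$, where $c\in R$ and $\gamma$ is a colour. By
Lemma~\ref{lem:tri}, the same argument applies to the $12u$ systems
$\mathcal D_{l,c,\gamma}\cup\mathcal E_{l,c}^\gamma$.
\end{proof}

\begin{cor}\label{cor:explicit}
Let $h\equiv1\pmod6$ with $h\geq7$. If there is an LKTS$(h+2)$, then an
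LRMTS$(4^nh+2)$ and an LRDTS$(4^nh+2)$ exist for every $n\geq0$.
\end{cor}
\begin{proof}
The case $n=0$ follows by doubling and Lemma~\ref{lem:tri}. Now apply
Theorem~\ref{thm:quad} repeatedly.
\end{proof}

By the theorem announced in~\cite{WZC}, that an LKTS$(v)$ exists for every
$v\equiv3\pmod6$, the hypothesis always holds. The case $n=1$ then gives every
order $v\equiv6\pmod{24}$ with $v\geq30$. The next section does not depend
on~\cite{WZC}: from Corollary~\ref{cor:explicit} it needs only the order $30$.

\section{Large orders}
We shall use the following known results.

\begin{theorem}\label{thm:small}
There exist an LKTS$(9)$~\cite{Kirkman} and an LKTS$(15)$~\cite{Denniston}.
There exist an LRMTS$(12)$ and an LRDTS$(12)$~\cite{KZ}.
\end{theorem}

An $r$-uniform hypergraph is \emph{$K_k^r$-divisible} if, for $0\leq i<r$, the
number of edges containing any given $i$-set is a multiple of
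$\binom{k-i}{r-i}$. The next statement is the nearly complete case of the
decomposition theorem of Keevash~\cite{K1}; see also Glock, K\"uhn, Lo and
Osthus~\cite{GKLO}, and~\cite[Theorem~2.2]{K3}.

\begin{theorem}\label{thm:keevash}
Fix integers $k>r\geq2$ and a constant $K$, and let $u$ be sufficiently large.
Suppose that an $r$-uniform hypergraph on $u$ points is $K_k^r$-divisible, and
that every $(r-1)$-set lies in at least $u-K$ edges. Then its edges can be
partitioned into complete $r$-uniform hypergraphs on $k$ points.
\end{theorem}

\begin{defn}\label{def:master}
A \emph{master design} on a set $U$ consists of three families of subsets of
$U$, called \emph{groups}, \emph{lines} and \emph{circles}, such that:
\begin{enumerate}
\item Groups have size $1$, $10$ or $28$, lines have size $7$ or $13$, and
circles have size $5$ or $8$.
\item Every point lies in exactly one group.
\item Every pair of points lies in exactly one group or line.
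\item Every $3$-subset lies in exactly one group, line or circle.
\end{enumerate}
\end{defn}

Because the groups are disjoint, the large sets placed on them in the next
lemma need no special structure.

\begin{lemma}\label{lem:fill}
If there is a master design on $u$ points, then there exist an LRMTS$(u+2)$ and
an LRDTS$(u+2)$.
\end{lemma}
\begin{proof}
Let $Z$ be a set of two new points. For every group, line or circle $B$, and
every $x\in B$, we define a set $\mathcal B_x^B$ of cyclic triples and divide
it into labelled classes.

If $B$ is a group, place an LRMTS on $B\cup Z$. Its order is $3$, $12$ or $30$.
The first case is trivial, the second is in Theorem~\ref{thm:small}, and the
third follows from the LKTS$(9)$ and Corollary~\ref{cor:explicit}. Index its
$|B|$ systems arbitrarily as $\mathcal B_x^B$, $x\in B$. Label the $|B|+1$
parallel classes of $\mathcal B_x^B$ arbitrarily by the elements of
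$B\setminus\{x\}$ and two symbols $*_1,*_2$.

If $B$ is a line, place an LKTS on $B\cup Z$. Each of its systems contains the
block $Z\cup\{x\}$ for exactly one $x\in B$, and each $x$ occurs once. Double
that system and delete the two cyclic triples on $Z\cup\{x\}$; the result is
$\mathcal B_x^B$. The two classes that have lost a block partition
$B\setminus\{x\}$, and we label them $*_1,*_2$. The other $|B|-1$ classes
partition $B\cup Z$, and we label them by the elements of $B\setminus\{x\}$.

If $B$ is a circle, apply Lemma~\ref{lem:circle} to $B$. Let
$\mathcal B_x^B=\bigcup_{y\neq x}P_{x,y}$, and give $P_{x,y}$ the label $y$.

For $x\in U$, put
\[
\mathcal B_x=\bigcup_{B\ni x}\mathcal B_x^B.
\]
An arc $(a,b)$ in $U\setminus\{x\}$ is covered once, by the set belonging to
the unique $B$ containing $\{x,a,b\}$. An arc between $y\in U\setminus\{x\}$
and $Z\cup\{x\}$ is covered once, by the set belonging to the group or line
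containing $\{x,y\}$. An arc inside $Z\cup\{x\}$ is covered once, by the set
belonging to the group of $x$. So $\mathcal B_x$ is an MTS on $U\cup Z$.

Merge the classes of $\mathcal B_x$ that have the same label. For
$y\in U\setminus\{x\}$, the sets $B\setminus\{x,y\}$ with $B\supseteq\{x,y\}$
partition $U\setminus\{x,y\}$. Exactly one of these $B$ is a group or line, and
only its class labelled $y$ also covers $Z\cup\{x,y\}$. For the label $*_i$,
the group $B$ of $x$ contributes a partition of $B\cup Z$, and each line $L$
through $x$ contributes a partition of $L\setminus\{x\}$. In both cases we get
a partition of $U\cup Z$, so $\mathcal B_x$ is resolvable.

A cyclic triple inside $U$ is used only on the unique $B$ containing it. A
cyclic triple with exactly one point in $Z$ is used only on the group or line
through its other two points. A cyclic triple containing $Z$ is used only on
the group of its third point. In each case it is used there exactly once. Hence
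the systems $\mathcal B_x$ form an LRMTS$(u+2)$.

For the directed case, place an LRDTS on $B\cup Z$ for each group $B$, and
index its systems by the pairs $(x,\gamma)$, where $x\in B$ and $\gamma$ is one
of three colours. For lines and circles the sets $\mathcal B_x^B$ are
tricolourable, and we use $(\mathcal B_x^B)^\gamma$. By Lemma~\ref{lem:tri},
the argument above gives $3u$ systems forming an LRDTS$(u+2)$.
\end{proof}

\begin{lemma}\label{lem:master}
There is a master design on $u$ points for every sufficiently large
$u\equiv1\pmod3$.
\end{lemma}
\begin{proof}
We choose the groups first. If $u$ is odd, they are singletons. If $u$ is even,
write $u=10a+28b$ with integers $a,b\geq0$, and take $a$ groups of size $10$
and $b$ groups of size $28$. Every group size is congruent to $u$ modulo $6$.

We next choose the lines. In the graph of pairs from different groups, all
degrees are multiples of $6$, so the number of edges is a multiple of $3$.
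Since $\binom{13}{2}=78\equiv1\pmod7$, deleting at most six disjoint copies of
$K_{13}$ makes the number of edges a multiple of $21$. All degrees remain
multiples of $6$. By Theorem~\ref{thm:keevash}, the remaining graph decomposes
into copies of $K_7$. The lines are the vertex sets of these copies of $K_{13}$
and $K_7$.

Let $\mathcal H$ be the hypergraph of $3$-subsets contained in no group or
line. A pair in a group or line $B$ lies in $u-|B|$ edges of $\mathcal H$, and
this is a multiple of $3$. We claim that $|\mathcal H|$ is even. Summing over
all groups and lines, we have
\[
\binom u2=\sum_B\binom{|B|}2,\qquad
|\mathcal H|=\binom u3-\sum_B\binom{|B|}3,
\]
and therefore
\[
|\mathcal H|=\binom{u+1}3-\sum_B\binom{|B|+1}3.
\]
The number $\binom{k+1}3$ is odd exactly when $k\equiv2\pmod4$. Among the sets
$B$, only the groups of size $10$ have such a size, and their number is odd
exactly when $u\equiv2\pmod4$. The claim follows. In particular, the number of
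points of odd degree in $\mathcal H$ is even, and we arrange these points in
pairs.

We now use circles of size $8$ to make $\mathcal H$ $K_5^3$-divisible. For
$m\geq9$, take the $8$-regular graph on $\ZZ m$ with differences
$\pm1,\pm2,\pm3,\pm4$. Let $F_m$ be the set system whose points are the $4m$
edges of this graph, and whose sets are its $m$ stars. Each set has size $8$,
two sets share at most one point, and each point lies in two sets. Obtain $F'$
from $F_9$ by replacing one point with two new points, one in each of the two
sets containing it. We call the new points the \emph{ends} of $F'$.

To \emph{remove a copy} of $F_m$ or $F'$ means to embed its points in $U$ so
that all triples inside its sets are edges of the current hypergraph, to delete
those edges, and to declare the sets to be circles. A circle of size $8$
contains $56$ triples, of which $21$ pass through any one of its points and $6$
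through any one of its pairs. Thus a removal preserves the parity of the number
of edges, and preserves all pair degrees modulo $3$. It changes the parity of
the degree only at the ends, if there are any.

For each of our pairs of points of odd degree, remove a copy of $F'$ having
that pair as its ends. Then remove a copy of $F_m$, with $m\in\{9,\ldots,13\}$
chosen so that the number of remaining edges is a multiple of $5$. Such an $m$
exists because $56\equiv1\pmod5$.

These copies can be found greedily. Call a point \emph{full} once it has been
used as a non-end in $100$ copies, and never use a full point as a non-end
again. There are at most $u/2$ copies of $F'$, each with $35$ non-ends, so
fewer than $u/5$ points are full whenever a copy is to be embedded. Every point
lies in at most $101$ copies, and hence in at most $202$ circles. Consequently,
at most $26+6\cdot202$ triples through any pair are ever absent from the
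hypergraph. Choose the non-ends of a copy one at a time, so that each new point
is not full and forms an edge with every two points already in the copy. At
each step at most $u/5+O(1)$ points are excluded, so a choice is available.

In the hypergraph that remains, the number of edges is a multiple of $10$,
every degree is even, and every pair degree is a multiple of $3$. Twice the
degree of a point is a sum of pair degrees, so every degree is a multiple of
$6$. The hypergraph is therefore $K_5^3$-divisible, and every pair lies in
$u-O(1)$ of its edges. Theorem~\ref{thm:keevash} supplies the circles of size
$5$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $v_0$ such that, for every $v\geq v_0$, the following are
equivalent:
\begin{enumerate}
\item There exists an LRMTS$(v)$.
\item There exists an LRDTS$(v)$.
\item $v\equiv0\pmod3$.
\end{enumerate}
\end{theorem}
\begin{proof}
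A parallel class can exist only if $3\mid v$. For the converse, apply
Lemmas~\ref{lem:master} and~\ref{lem:fill} with $u=v-2$.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{thm:main} leaves finitely many orders undecided. Its constant
comes from Theorem~\ref{thm:keevash}, and we have no useful estimate for it. In
particular, we have not proved that $6$ is the only exceptional order.

The explicit results narrow down where another exception could lie. Write
$v-2=2^ah$ with $h$ odd, where $3\mid v$. If $a$ is even, then
$h\equiv1\pmod6$. In that case Corollary~\ref{cor:explicit} and~\cite{WZC}
cover every $h>1$, while Theorem~\ref{thm:quad} reduces the orders with $h=1$
and $v>6$ to the single order $18$. The main task that remains is therefore the
case of odd $a$, which includes all multiples of $12$.

Two further constructions would accomplish it. One is an extension of
Theorem~\ref{thm:quad} to all $u\equiv1\pmod3$ with $u\geq7$. When
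$u\equiv2\pmod4$ this needs a change of method, since a commutative unital ring
of order $u$ maps onto $\FF2$ and so cannot satisfy
Definition~\ref{def:scheme}(1). The other is a construction passing from order
$v$ to order $4v$. Every multiple of $6$ has the form $4v-6$ or $4v$ with
$3\mid v$. Hence these two constructions would reduce the whole existence
problem to the odd orders and the orders $12$, $18$ and $24$.

\end{document}
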